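\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\beins}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Nerve}{\mathrm{N}}
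\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\cFun}{\mathcal{F}un}
\newcommand{\Bd}{\mathrm{Bd}^{\infty}}
\newcommand{\compl}{\mathrm{Compl}}
\newcommand{\scat}{{}^{*}\mathbf{Cat}_{1}}
\newcommand{\lcat}{{}^{*}_{\C}\mathbf{Cat}_{1}}
\newcommand{\pcat}{C^{*}_{\mathrm{pre}}\mathbf{Cat}_{1}}
\newcommand{\ccat}{C^{*}\mathbf{Cat}_{1}}

\title{A short construction of the model categories of $*$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke has shown that eight categories of (marked) $*$-categories carry simplicial
model structures, and that six of them are combinatorial. We give a short
self-contained proof. Both lifting axioms and the simplicial axiom follow from one
statement about groupoids of functors. Both factorizations are obtained by
duplicating objects, and combinatoriality follows by counting morphisms.
\end{abstract}

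\tableofcontents

\section{Introduction}

\subsection{Model categories}

A simplicial model structure gives access to mapping spaces, limits and colimits in
the $\infty$-category obtained by inverting the weak equivalences. Bunke \cite{bunke}
constructed such structures for unitary equivalences in the following categories:
\begin{enumerate}
\item $\scat$, the category of $*$-categories,
\item $\lcat$, the category of $\C$-linear $*$-categories,
\item $\pcat$, the category of pre-$C^{*}$-categories,
\item $\ccat$, the category of $C^{*}$-categories.
\end{enumerate}
Each of them has a marked version, indicated by a superscript $+$. The definitions are
recalled in Section \ref{sec:def}. Throughout, $\cC$ is a member of the list
\[
\{\scat,\ \lcat,\ \pcat,\ \ccat,\ \scat^{+},\ \lcat^{+},\ \pcat^{+},\ \ccat^{+}\}\ .
\]

\begin{ddd}\label{def:classes}
We call a morphism of $\cC$
\begin{enumerate}
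\item a weak equivalence if it is a (marked) unitary equivalence,
\item a cofibration if it is injective on objects,
\item a fibration if it has the right lifting property against all trivial cofibrations.
\end{enumerate}
\end{ddd}

The purpose of this note is to give a simpler proof of the main theorem of \cite{bunke}.

\begin{theorem}[Bunke]\label{main}\mbox{}
\begin{enumerate}
\item With the classes of Definition \ref{def:classes} and the simplicial structure of
Definition \ref{def:simp}, the category $\cC$ is a simplicial model category with
functorial factorizations.
\item If $\cC$ is different from $\pcat$ and $\pcat^{+}$, then it is cofibrantly
generated and locally presentable.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\ccat$ the theorem, apart from local presentability, is due to Dell'Ambrogio
\cite{dell}. As reported in \cite{bunke}, the case of $\scat$ had been stated by Joyal.
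A parallel theorem for marked preadditive categories is proved in \cite{bekw}.
\end{remark}

\subsection{The argument and its sources}

The proof differs from the one in \cite{bunke} in three ways.
\begin{enumerate}
\item In \cite[Sec.~9, 10]{bunke} the two lifting axioms are checked by separate
constructions, and the simplicial axiom needs a further study of push-outs. Here all
three come from Proposition \ref{corner}, whose proof constructs nothing but one
unitary for each object.
\item In \cite[Sec.~9]{bunke} the factorizations are defined by a push-out and a
pull-back, which then have to be calculated. Here they are two instances of
Lemma \ref{duplicate}. As no push-out is ever calculated, the mere existence of colimits
suffices, and it has one short proof for all eight categories.
\item In \cite[Sec.~4, 8, 11]{bunke} combinatoriality is shown case by case, using free
$*$-categories, sets of norms on them, and several kinds of morphism classifiers. Here
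we use instead the categories with at most $2^{\aleph_0}$ morphisms, in all six cases.
\end{enumerate}
We do not reprove the supplement in \cite[Sec.~11]{bunke} that finitely many generating
cofibrations suffice, nor the applications to group actions.

\begin{remark}
The definitions, the exponential law, the description of the fibrations and the
generating trivial cofibration come from \cite{bunke,dell}. The two factorizations are
the usual mapping cylinder and mapping path category of the canonical model structure on
categories \cite{jt,rezk}. The $2$-categorical point of view, including the observation
that the enriched lifting axiom contains the ordinary ones, is found in Lack
\cite[Sec.~2]{lack}. He also constructs a model structure on every $2$-category with
finite limits and colimits \cite[Sec.~3]{lack}. That theorem defines the cofibrations by
a lifting property and does not give combinatoriality, and we do not use it.

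A solution set argument for universal $C^{*}$-categories occurs in \cite{dell}. The
stabilization of norms along sufficiently directed diagrams is familiar from Banach
spaces and is also used in \cite[Sec.~8]{bunke}. Taking as generators all maps of bounded
size in a given class is a device going back to Bousfield \cite{bousfield}.
\end{remark}

Besides elementary facts on $C^{*}$-algebras and nerves of groupoids we use two results
without proof: the Gelfand--Naimark theorem for $C^{*}$-categories, which only serves to
compare two definitions, and Freyd's representability theorem. They are stated where they
are needed.

\section{(Marked) $*$-categories and norms}\label{sec:def}

A \emph{$*$-category} is a small category $\bA$ with an involution
$*:\bA\to\bA^{\mathrm{op}}$ that is the identity on objects. It is \emph{$\C$-linear} if
it is enriched in complex vector spaces and $*$ is anti-linear. A \emph{representation} of
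a $\C$-linear $*$-category $\bA$ is a map $\rho$ from $\Mor(\bA)$ to a $C^{*}$-algebra
which is linear on each morphism space and respects composition and $*$. We put
$\|\phi\|_{\max}:=\sup_{\rho}\|\rho(\phi)\|$. Then $\bA$ is a \emph{pre-$C^{*}$-category} if
this maximal norm is always finite, and a \emph{$C^{*}$-category} if it moreover makes the
morphism spaces into Banach spaces.

A morphism $u$ is \emph{unitary} if $u^{*}=u^{-1}$. A \emph{marking} is a subgroupoid of
the groupoid of unitaries which contains all objects. The morphisms of $\cC$ are the
functors preserving $*$ and, where present, the linear structure and the marking. No
continuity is required. A \emph{functor} between objects of $\cC$ always means a morphism
of $\cC$.

We use the word \emph{distinguished} to mean ``marked'' in the marked cases and
``unitary'' in the others. Let $\bA$ and $\bB$ be in $\cC$.

\begin{ddd}
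We let $[\bA,\bB]$ be the groupoid whose objects are the functors $\bA\to\bB$ and whose
arrows are the natural transformations with distinguished components.
\end{ddd}

Functors preserve distinguished morphisms, so these groupoids make $\cC$ a $2$-category.
By definition, the \emph{(marked) unitary equivalences} are its equivalences. In other
words, they are the functors which become invertible in the quotient category $h\cC$ with
morphism sets $\pi_0[\bA,\bB]$.

Markings play no role in the following three lemmas.

\begin{lem}\label{pre}
A $\C$-linear $*$-category which is generated by unitaries and by images of functors from
pre-$C^{*}$-categories is a pre-$C^{*}$-category.
\end{lem}
\begin{proof}
Functors do not increase the maximal norm, since representations can be pulled back.
Unitaries are represented by partial isometries. So the generators have finite maximal
norm, and this property is stable under composition, $*$ and linear combinations.
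\end{proof}

\begin{lem}\label{norm}
A $\C$-linear $*$-category is a $C^{*}$-category if and only if its morphism spaces admit
complete norms such that
\begin{equation}\label{axioms}
\|\phi\psi\|\le\|\phi\|\,\|\psi\|\ ,\qquad \|\phi^{*}\phi\|=\|\phi\|^{2}\ ,\qquad
\|\id-\phi^{*}\phi\|\le 1\ \text{ if }\ \|\phi\|\le 1\ .
\end{equation}
Such norms agree with the maximal norm.
\end{lem}
\begin{proof}
The conditions \eqref{axioms} hold for each seminorm $\|\rho(-)\|$ and pass to the
supremum. Conversely, for complete norms they imply that each $\End(a)$ is a
$C^{*}$-algebra and each $\phi^{*}\phi$ is positive. So we have a $C^{*}$-category in the
classical sense of \cite{glr}. Every representation is contractive on the algebras
$\End(a)$, hence everywhere by the second condition. The Gelfand--Naimark theorem
(\cite{glr}, \cite[Thm.~6.12]{mitchener}) states that a small classical $C^{*}$-category
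admits an isometric linear $*$-functor $H$ to Hilbert spaces. This yields an isometric
representation on $\bigoplus_a H(a)$.
\end{proof}

Let $\bA$ be a (marked) pre-$C^{*}$-category. By Lemma \ref{norm}, the Hausdorff
completions of its morphism spaces form a $C^{*}$-category $\compl(\bA)$, in which we mark
the images of the marked morphisms. For a (marked) $C^{*}$-category $\bB$, extension by
continuity gives
\begin{equation}\label{compl}
[\compl(\bA),\bB]\cong[\bA,\bB]\ .
\end{equation}

For a $\C$-linear $*$-category $\bE$, let $\Bd(\bE)$ be the $\C$-linear $*$-subcategory
generated by all unitaries and all images of functors from pre-$C^{*}$-categories. It is a
pre-$C^{*}$-category by Lemma \ref{pre}, and it inherits any marking of $\bE$. By
construction,
\begin{equation}\label{bd}
[\bA,\Bd(\bE)]\cong[\bA,\bE]\ .
\end{equation}
Thus $\Bd$ is right adjoint to the inclusion of pre-$C^{*}$-categories. It therefore
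agrees with the functor of this name in \cite[Sec.~3]{bunke}, which is defined by an
iteration (in general a transfinite one, see \cite[Sec.~3]{bunkenu}).

Let now $(e_i:\bE\to\bB_i)_i$ be a family of functors to $C^{*}$-categories.

\begin{lem}\label{bounded}
Assume that all maps $\Hom_{\bE}(x,y)\to\prod_i\Hom_{\bB_i}(e_i(x),e_i(y))$ are injective
and have closed image in the product topology. Then $\Bd(\bE)$ is a $C^{*}$-category.
\end{lem}
\begin{proof}
Let $\bE'\subseteq\bE$ consist of the morphisms with
$\|\phi\|:=\sup_i\|e_i(\phi)\|<\infty$. This norm satisfies \eqref{axioms} and is complete
by the assumption. So $\bE'$ is a $C^{*}$-category, and $\bE'\subseteq\Bd(\bE)$. The
opposite inclusion holds because every $e_i$ is contractive for the maximal norm of
$\Bd(\bE)$.
\end{proof}

\section{Tensors and powers over groupoids}

Let $\bA$ and $\bB$ be in $\cC$, and let $\bG$ be a groupoid. We recall the constructions
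of \cite[Sec.~6]{bunke}. The product $\bA\times\bG$ has the involution
$(\phi,\gamma)^{*}=(\phi^{*},\gamma^{-1})$. Its linear analogue $\bA\otimes\bG$ has the
same objects, and the morphisms from $(a,g)$ to $(a',g')$ form the space
$\bigoplus_{\gamma:g\to g'}\Hom_{\bA}(a,a')$. In both we mark the pairs $(\phi,\gamma)$
with $\phi$ marked. The category $\cFun^{u}(\bG,\bB)$ consists of the $\bG$-diagrams of
distinguished morphisms in $\bB$ and all natural transformations between them. Its
involution, linear structure and marking are defined componentwise. We set:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}\hline
$\cC$ & $\bA\sharp\bG$ & $\bB^{\bG}$\\\hline
$\scat^{(+)}$ & $\bA\times\bG$ & $\cFun^{u}(\bG,\bB)$\\\hline
$\lcat^{(+)}$ & $\bA\otimes\bG$ & $\cFun^{u}(\bG,\bB)$\\\hline
$\pcat^{(+)}$ & $\bA\otimes\bG$ & $\Bd(\cFun^{u}(\bG,\bB))$\\\hline
$\ccat^{(+)}$ & $\compl(\bA\otimes\bG)$ & $\Bd(\cFun^{u}(\bG,\bB))$\\\hline
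\end{tabular}
\end{center}
These are objects of $\cC$. Indeed, in the last two rows Lemma \ref{pre} applies to
$\bA\otimes\bG$, which is generated by copies of $\bA$ and the unitaries $(\id,\gamma)$. In
the last row Lemma \ref{bounded} applies to the evaluations at the objects of $\bG$, since
naturality is a closed condition. In particular, the additional completion of this entry
in \cite{bunke} has no effect.

\begin{prop}\label{exp}
There are natural isomorphisms of groupoids
\[
[\bA\sharp\bG,\bB]\cong\Fun(\bG,[\bA,\bB])\cong[\bA,\bB^{\bG}]\ .
\]
\end{prop}
\begin{proof}
In the first two rows all three groupoids have the following description. An object is an
ordinary functor $F:\bA\times\bG\to\bB$ such that each $F(-,g)$ is a morphism of $\cC$ and
each $F(\id_a,\gamma)$ is distinguished. An arrow is a natural transformation with
distinguished components. The last two rows reduce to the second by \eqref{compl} and
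\eqref{bd}.
\end{proof}

Let $\Pi$ be the fundamental groupoid functor, the left adjoint of the nerve functor
$\Nerve$ from groupoids to simplicial sets.

\begin{ddd}\label{def:simp}
For a simplicial set $K$ we put $\bA\sharp K:=\bA\sharp\Pi(K)$ and
$\bB^{K}:=\bB^{\Pi(K)}$. The mapping spaces are given by
$\Map(\bA,\bB)_n:=\Hom_{\cC}(\bA\sharp\Delta^{n},\bB)$.
\end{ddd}

By Proposition \ref{exp} we have
\begin{equation}\label{map}
\Map(\bA,\bB)\cong\Nerve[\bA,\bB]\ ,
\end{equation}
so the simplicial enrichment is obtained from the $2$-category $\cC$ by taking nerves. For
every groupoid $\bH$ one has $\Nerve\Fun(\Pi(K),\bH)\cong(\Nerve\bH)^{K}$. Hence
Proposition \ref{exp} also gives natural isomorphisms
\begin{equation}\label{m6}
\Map(\bA\sharp K,\bB)\cong\Map(\bA,\bB)^{K}\cong\Map(\bA,\bB^{K})\ .
\end{equation}

\section{Limits, colimits, and local presentability}

Let $\bB$ be in $\cC$ and $M\subseteq\Mor(\bB)$. We write $\langle M\rangle$ for the
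($\C$-linear) $*$-subcategory generated by $M$, or for its norm closure if
$\cC=\ccat^{(+)}$. We give it the induced marking. It belongs to $\cC$, except possibly
when $\cC=\pcat^{(+)}$; for $C^{*}$-categories this follows from Lemma \ref{norm}. Counting
finite expressions and sequences of them shows, for any infinite cardinal $\lambda$,
\begin{equation}\label{count}
|M|\le\lambda\quad\Longrightarrow\quad|\Mor\langle M\rangle|\le\lambda^{\aleph_0}\ .
\end{equation}

\begin{prop}\label{complete}
The category $\cC$ is complete and cocomplete.
\end{prop}
\begin{proof}
Let $(\bA_i)_i$ be a small diagram. The limits of the sets of objects, morphisms and marked
morphisms form a (marked) ($\C$-linear) $*$-category $\bE$. This is the limit in
$\scat^{(+)}$ or $\lcat^{(+)}$. In the other cases the limit is $\Bd(\bE)$ by \eqref{bd}.
If the $\bA_i$ are $C^{*}$-categories, then so is $\Bd(\bE)$, by Lemma \ref{bounded}
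applied to the projections.

For colimits we use Freyd's representability theorem \cite[Sec.~V.6]{maclane}: a
limit-preserving set-valued functor $F$ on a complete and locally small category is
representable if there is a set of objects $\bB_k$ such that every element of every
$F(\bB)$ comes from some $F(\bB_k)$ along a morphism $\bB_k\to\bB$. Let $F(\bB)$ be the set
of cocones $(\bA_i\to\bB)_i$. Such a cocone factors through $\langle M\rangle$, where $M$ is
the union of the images. This category belongs to $\cC$, even in the pre-$C^{*}$-cases by
Lemma \ref{pre}. By \eqref{count} its size is bounded independently of the cocone, so only
a set of isomorphism classes occurs.
\end{proof}

Let $\kappa$ be the successor of $2^{\aleph_0}$, a regular cardinal. We call an object of
$\cC$ \emph{$\kappa$-small} if it has at most $2^{\aleph_0}$ morphisms, and we fix a set
$\cS$ of representatives of these objects up to isomorphism. Assume now that $\cC$ is
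different from $\pcat^{(+)}$.

\begin{prop}\label{presentable}
The $\kappa$-small objects are $\kappa$-presentable, and $\cC$ is locally
$\kappa$-presentable.
\end{prop}
\begin{proof}
Let $(\bA_i)_i$ be a $\kappa$-directed diagram. The colimits of the sets of objects,
morphisms and marked morphisms form a (marked) ($\C$-linear) $*$-category $\bA$. We claim
that $\bA$ is the colimit in $\cC$. The only point to check is that $\bA$ is a
$C^{*}$-category if the $\bA_i$ are.

Let $\|\phi\|$ be the infimum of the norms of the representatives of $\phi$, and call a
representative optimal if it attains the infimum. The transition functors are contractive,
and countably many representatives of $\phi$ become equal at some stage. So every
representative eventually becomes optimal and then stays optimal. Consequently, countably
many morphisms of one $\bA_i$ can be made optimal simultaneously. It follows that $\|-\|$ is
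a norm satisfying \eqref{axioms}. Given a Cauchy sequence in $\bA$, represent it by parallel
morphisms at one stage and make all their differences optimal. The resulting sequence is
Cauchy in some $\bA_i$, and its limit maps to a limit in $\bA$. The claim now follows from
Lemma \ref{norm}.

A functor from a $\kappa$-small object to $\bA$ consists of fewer than $\kappa$ values,
subject to fewer than $\kappa$ equations and marking conditions. Hence it factors through
some $\bA_i$, and two such factorizations agree at a later stage. This is the first
assertion.

Finally, every $\bB$ in $\cC$ is the $\kappa$-directed union, hence the colimit, of its
subcategories $\langle M\rangle$ with $|M|\le2^{\aleph_0}$. These are $\kappa$-small by
\eqref{count}. So $\cC$ is cocomplete and generated under $\kappa$-directed colimits by the
set $\cS$ of $\kappa$-presentable objects, as required in \cite[Def.~1.17]{ar}.
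\end{proof}

\section{The model category and simplicial axioms}

In this section $\cC$ is any of the eight categories. A functor $p:\bX\to\bY$ is
\emph{good} if, for every object $x$ of $\bX$, every distinguished morphism with source
$p(x)$ lifts to a distinguished morphism with source $x$. A functor between groupoids with
this lifting property for all arrows is an \emph{isofibration}. An isofibration is an
equivalence if and only if it is fully faithful and surjective on objects. Such functors
are stable under pull-back.

We need two elementary constructions. The first one moves a functor $f:\bA\to\bB$ along
distinguished morphisms.

\begin{lem}\label{transport}
Every family $(u_a:f(a)\to b_a)_{a\in\Ob(\bA)}$ of distinguished morphisms is the family of
components of a unique arrow $u:f\to g$ of $[\bA,\bB]$.
\end{lem}
\begin{proof}
We are forced to set $g(a):=b_a$ and $g(\phi):=u_{a'}f(\phi)u_a^{*}$ for $\phi:a\to a'$.
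This formula respects identities, composition, $*$, linear combinations and markings.
\end{proof}

The second one duplicates objects. Let $\bB$ be in $\cC$ and let $s:S\to\Ob(\bB)$ be a
surjection of sets. The category $s^{*}\bB$ has the set of objects $S$ and the morphisms
\[
\Hom_{s^{*}\bB}(x,y):=\Hom_{\bB}(s(x),s(y))\ .
\]
All operations and the marking are taken from $\bB$. The map $s$ and any section $t$ of $s$
extend, by the identity on morphisms, to functors $\pi:s^{*}\bB\to\bB$ and
$\sigma:\bB\to s^{*}\bB$.

\begin{lem}\label{duplicate}
The category $s^{*}\bB$ belongs to $\cC$, the functor $\pi$ is a good weak equivalence, and
$\sigma$ is a trivial cofibration.
\end{lem}
\begin{proof}
The identity of $s(x)$ defines a distinguished morphism $u_x:t(s(x))\to x$, and every
$\phi:x\to y$ satisfies $\phi=u_y\,\sigma(\pi(\phi))\,u_x^{*}$. So $s^{*}\bB$ belongs to
$\cC$ by Lemma \ref{pre} in the pre-$C^{*}$-cases, by Lemma \ref{norm} in the $C^{*}$-cases,
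and trivially otherwise. The same formula says that $u$ is an arrow $\sigma\pi\to\id$. Since
$\pi\sigma=\id$, both functors are weak equivalences, and $\sigma$ is injective on objects. A
distinguished morphism $s(x)\to b$ is lifted by regarding it as a morphism $x\to t(b)$.
\end{proof}

Let $i:\bA\to\bB$ be a cofibration and let $p:\bX\to\bY$ be good.

\begin{prop}\label{corner}
The functor
\[
\Phi:[\bB,\bX]\longrightarrow[\bA,\bX]\times_{[\bA,\bY]}[\bB,\bY]
\]
is an isofibration. If $i$ or $p$ is a weak equivalence, then $\Phi$ is an equivalence.
\end{prop}
\begin{proof}
Let $h:\bB\to\bX$ be a functor. An arrow with source $\Phi(h)$ is a pair of arrows $v$ and
$w$ with sources $hi$ and $ph$ such that $pv=wi$. Put $u_{i(a)}:=v_a$, which makes sense as
$i$ is injective on objects. For every other object $b$ of $\bB$ choose a distinguished lift
$u_b$ of $w_b$ with source $h(b)$. By Lemma \ref{transport} this family is an arrow $u$ with
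source $h$, and $\Phi(u)=(v,w)$ by the uniqueness in that lemma.

Replacing $i$ by $\emptyset\to\bA$, we see that $[\bA,p]:[\bA,\bX]\to[\bA,\bY]$ is an
isofibration. Replacing $p$ by the good functor from $\bY$ to the final object, we see that
$[i,\bY]:[\bB,\bY]\to[\bA,\bY]$ is one, too.

If $p$ is a weak equivalence, then $[\bA,p]$ and $[\bB,p]$ are equivalences. The projection
from the target of $\Phi$ to $[\bB,\bY]$ is a pull-back of the isofibration $[\bA,p]$, hence
an equivalence. Its composition with $\Phi$ is $[\bB,p]$, so $\Phi$ is an equivalence. If $i$
is a weak equivalence, the same argument applies to $[i,\bY]$, $[i,\bX]$ and the projection
to $[\bA,\bX]$.
\end{proof}

Let $\Delta^{0}_{\cC}$ be the category with one object whose only endomorphism is the
identity, or whose endomorphism algebra is $\C$ in the linear cases. Only the identity is
marked. Duplicating the object yields a category $\beins$ with two objects and, by
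Lemma \ref{duplicate}, a trivial cofibration $\iota:\Delta^{0}_{\cC}\to\beins$.

\begin{kor}\label{lifting}
A functor is a fibration if and only if it is good, and if and only if it has the right
lifting property against $\iota$. Both lifting axioms hold in $\cC$.
\end{kor}
\begin{proof}
The objects of the target of $\Phi$ are the commutative squares from $i$ to $p$, and their
preimages are the diagonal lifts. If $i$ or $p$ is a weak equivalence, then $\Phi$ is
surjective on objects by Proposition \ref{corner}, so lifts exist. In particular, good
functors are fibrations.

Conversely, a fibration has the right lifting property against $\iota$. Functors out of
$\Delta^{0}_{\cC}$ and $\beins$ are objects and distinguished morphisms, respectively. So
this lifting property means exactly that the functor is good. The first paragraph now gives
both lifting axioms.
\end{proof}

\begin{prop}\label{factor}
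Every $f:\bA\to\bB$ factors functorially as a cofibration followed by a trivial fibration,
and as a trivial cofibration followed by a fibration.
\end{prop}
\begin{proof}
For the first factorization take $s=(f,\id):\Ob(\bA)\sqcup\Ob(\bB)\to\Ob(\bB)$. The functor
$j:\bA\to s^{*}\bB$ given by $j(a)=a$ and $j(\phi)=f(\phi)$ is a cofibration, $f=\pi j$, and
$\pi$ is a trivial fibration by Lemma \ref{duplicate}.

For the second let $S$ be the set of pairs $(a,u)$ of an object $a$ of $\bA$ and a
distinguished morphism $u$ of $\bB$ with source $f(a)$. Put $s(a,u):=a$. The section
$a\mapsto(a,\id)$ gives a trivial cofibration $\sigma:\bA\to s^{*}\bA$. Moving $f\pi$ along
the family $(a,u)\mapsto u$ by Lemma \ref{transport}, we obtain $q:s^{*}\bA\to\bB$ with
$q\sigma=f$. A distinguished morphism $w$ with source $q(a,u)$ is the image under $q$ of
$\id_a:(a,u)\to(a,wu)$. So $q$ is good.

Neither construction involves a choice, and both are functorial in $f$.
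\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.1]
We check the axioms of \cite[Def.~9.1.6]{hirschhorn}. Limits and colimits, lifts and
factorizations are provided by Proposition \ref{complete}, Corollary \ref{lifting} and
Proposition \ref{factor}. The weak equivalences are the preimage of the isomorphisms of
$h\cC$, so they satisfy two-out-of-three and are closed under retracts. Injectivity on
objects and lifting properties pass to retracts as well.

Axiom M6 is \eqref{m6}. By \eqref{map}, axiom M7 demands that $\Nerve(\Phi)$ be a Kan
fibration, and a weak homotopy equivalence if $i$ or $p$ is a weak equivalence. This follows
from Proposition \ref{corner}, since the nerve sends isofibrations of groupoids to Kan
fibrations and equivalences to homotopy equivalences.
\end{proof}

\section{Cofibrant generation}

Assume that $\cC$ is different from $\pcat^{(+)}$. Let $J:=\{\iota\}$, and let $I$ be the set
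of all cofibrations between objects of $\cS$.

\begin{lem}\label{generate}
A functor $p:\bX\to\bY$ with the right lifting property against $I$ is a trivial fibration.
\end{lem}
\begin{proof}
Lifting against $\emptyset\to\Delta^{0}_{\cC}$ shows that $s:=\Ob(p)$ is surjective. So
$p=\pi j$, where $j:\bX\to s^{*}\bY$ is the identity on objects. By Lemma \ref{duplicate} it
suffices to show that $j$ is an isomorphism.

For finite sets $M\subseteq\Mor(\bX)$ and $N\subseteq\Mor(s^{*}\bY)$ put
\[
\bA:=\langle M\rangle\subseteq\bX\ ,\qquad
\bB:=\langle j(\Mor(\bA))\cup N\rangle\subseteq s^{*}\bY\ .
\]
Then $j$ restricts to a cofibration $\bA\to\bB$, and both categories are $\kappa$-small by
\eqref{count}. Hence there is a functor $r:\bB\to\bX$ with $rj=\id$ on $\bA$ and $pr=\pi$ on
$\bB$.

Taking $M=\{\phi,\phi'\}$ we see that $j(\phi)=j(\phi')$ implies $\phi=\phi'$. Given
$\psi:x\to x'$ in $s^{*}\bY$, take $M=\{\id_x,\id_{x'}\}$ and $N=\{\psi\}$. Then
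$r(\psi):x\to x'$ is a preimage of $\psi$ under $j$, and it is marked if $\psi$ is. So $j$ is
bijective on objects, morphisms and marked morphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.2]
By Corollary \ref{lifting} and Lemma \ref{generate}, the right lifting properties against $J$
and $I$ characterize the fibrations and the trivial fibrations, respectively. By
Proposition \ref{presentable} the domains of the members of $I$ and $J$ are
$\kappa$-presentable. So $\cC$ is cofibrantly generated in the sense of
\cite[Def.~2.1.17]{hovey}. It is locally presentable by the same proposition.
\end{proof}

\begin{thebibliography}{BEKW20}

\bibitem[AR94]{ar} J.~Ad\'amek and J.~Rosick\'y,
\emph{Locally presentable and accessible categories},
London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[Bou75]{bousfield} A.~K.~Bousfield,
The localization of spaces with respect to homology,
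\emph{Topology} 14 (1975), 133--150.

\bibitem[Bun19]{bunke} U.~Bunke,
Homotopy theory with $*$-categories,
\emph{Theory Appl. Categ.} 34 (2019). arXiv:1612.03782.

\bibitem[Bun20]{bunkenu} U.~Bunke,
Non-unital $C^{*}$-categories, (co)limits, crossed products and exactness.
arXiv:2008.06257.

\bibitem[BEKW20]{bekw} U.~Bunke, A.~Engel, D.~Kasprowski and C.~Winges,
Homotopy theory with marked additive categories,
\emph{Theory Appl. Categ.} 35 (2020). arXiv:1811.04007.

\bibitem[Del12]{dell} I.~Dell'Ambrogio,
The unitary symmetric monoidal model category of small $C^{*}$-categories,
\emph{Homology Homotopy Appl.} 14 (2012), no.~2. arXiv:1004.1488.

\bibitem[GLR85]{glr} P.~Ghez, R.~Lima and J.~E.~Roberts,
$W^{*}$-categories, \emph{Pacific J. Math.} 120 (1985), 79--109.

\bibitem[Hir03]{hirschhorn} P.~S.~Hirschhorn,
\emph{Model categories and their localizations},
Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

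\bibitem[Hov99]{hovey} M.~Hovey,
\emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[JT91]{jt} A.~Joyal and M.~Tierney,
Strong stacks and classifying spaces, in: \emph{Category theory (Como, 1990)},
Lecture Notes in Math. 1488, Springer, 1991, 213--236.

\bibitem[Lac07]{lack} S.~Lack,
Homotopy-theoretic aspects of $2$-monads,
\emph{J. Homotopy Relat. Struct.} 2 (2007). arXiv:math/0607646.

\bibitem[Mac98]{maclane} S.~Mac~Lane,
\emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem[Mit02]{mitchener} P.~D.~Mitchener,
$C^{*}$-categories, \emph{Proc. London Math. Soc.} (3) 84 (2002), 375--404.

\bibitem[Rez96]{rezk} C.~Rezk,
A model category for categories, preprint, 1996.

\end{thebibliography}

\end{document}
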